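# A short proof of the Cremmer–Gervais case of the Gekhtman–Shapiro–Vainshtein conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekhtman, Shapiro and Vainshtein proved that $\mathcal O(SL_n)$ is an upper cluster algebra compatible with the Cremmer–Gervais Poisson–Lie bracket. We give a short proof of all five parts of their theorem, for their seed. A trace identity gives the brackets of the initial variables in closed form. The Poisson bracket then reduces the equality of the two algebras to determinantal facts about the initial seed. The proof uses no mutation sequences, no induction on $n$ or on Belavin–Drinfeld data, and no comparison with the standard cluster structure.

## 1. Introduction

The Cremmer–Gervais bracket on $SL_n=SL_n(\mathbb C)$ is the Poisson–Lie bracket of the Belavin–Drinfeld triple $\alpha_i\mapsto\alpha_{i-1}$, $2\le i\le n-1$ [1]. Its Belavin–Drinfeld class consists of a single $r$-matrix, recalled in §5. The torus of the triple is $\mathcal H=\exp(\mathbb Ch)$, where $h=\operatorname{diag}(2i-n-1)_{i=1}^n$.

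**Theorem 1** (Gekhtman–Shapiro–Vainshtein [8, 9]). *There is a cluster structure $\mathcal C$ on $SL_n$ with the following properties.*

1. *It has two frozen variables, and its extended exchange matrix has full rank.*
2. *It is regular, and its upper cluster algebra over $\mathbb C$, with frozen variables not inverted, is $\mathcal O(SL_n)$.*
3. *Its global toric action of $(\mathbb C^*)^2$ is generated by the action $X\mapsto H_1XH_2$ of $\mathcal H\times\mathcal H$.*
4. *The Cremmer–Gervais bracket is compatible with $\mathcal C$.*
5. *Every Poisson–Lie bracket compatible with $\mathcal C$ is a scalar multiple of the Cremmer–Gervais bracket.*

### Previous proofs

The theorem is a case of a conjecture from [7]. It was announced in [8] and proved in the memoir [9], of about a hundred pages. That proof is an induction on $n$ based on two long mutation sequences. The result was extended to aperiodic oriented Belavin–Drinfeld data in [11].

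The most conceptual earlier approach is [12], which covers all aperiodic data in type $A$. It constructs and inverts a rational Poisson map from the standard structure. It then proves that the matrix entries are Laurent in the initial cluster and in every adjacent one, by an induction on the Belavin–Drinfeld data whose base case comes from [11]. Voloshyn [14] axiomatized this transfer between cluster structures. Eisner and Stella [3] give a current account and prove the analogues of parts 3 and 5 in that generality, using [11, 12] for part 2. Liu and Voloshyn [13] construct birational log-canonical coordinates on rectangular matrices, but do not treat the cluster algebra. These later works cover many more brackets than we do.

### What is new

The theorem and the seed are those of [8, 9]. The proof has three new ingredients.

* **A general criterion** (Proposition 2). Given a compatible bracket and a toric action, the Laurent property need only be checked in one cluster, and coprimality only for neighbours in the quiver and for frozen variables. This replaces the inductions above.
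* **A closed formula for the brackets** (Proposition 6). It comes from $\operatorname{tr}(GUG'U)=\operatorname{tr}(UGUG')$, and compatibility follows by taking a second difference.
* **A labelling of the entries modulo $n^2+1$.** It gives a single formula for all exchange relations, and a weight for which every initial variable has a squarefree leading term.

We borrow several ideas. The staircase matrix and the use of triangularity of gradients come from [9, 11]. The substitution in Lemma 5 is a one-sided variant of the map in [12], although we do not need it to be Poisson. Proposition 2 uses the usual codimension-one "starfish" argument [2, 4]. Poisson and toric invariance were used together to study ideals of cluster algebras in [15]. The reduction of part 5 to toric bivectors follows [7].

### Conventions and quoted results

A seed consists of variables $f_j$, mutable or frozen, and an integer matrix $\widetilde B=(b_{kj})$. Its rows are indexed by the mutable $k$, and its principal part is skew-symmetric. Put
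$$M_k=\prod_{b_{kj}>0}f_j^{b_{kj}},\qquad N_k=\prod_{b_{kj}<0}f_j^{-b_{kj}},\qquad y_k=\frac{M_k}{N_k},\qquad f_k'=\frac{M_k+N_k}{f_k}.$$
The *Laurent ring* of a seed consists of the functions that are Laurent in its mutable variables and polynomial in its frozen ones. The upper cluster algebra is the intersection of the Laurent rings of all seeds.

A seed is *log-canonical* if $\Omega=(\{\log f_i,\log f_j\})$ is constant. A bracket is *compatible* if all seeds are log-canonical. Our constants lie in $\frac1n\mathbb Z$, and become integers if the invariant form is rescaled.

We quote only the following general facts about cluster algebras.

* **(F1)** Every cluster variable lies in the upper cluster algebra [5].
* **(F2)** If $\widetilde B$ has full rank, the upper cluster algebra is the intersection of the Laurent rings of one seed and of its adjacent seeds. See [2, Cor. 1.9], and [10, Thm. 3.11] for non-inverted frozen variables.
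* **(F3)** If one seed is log-canonical and $\{\log y_k,\log f_j\}=\delta_{kj}$, that is, $\widetilde B\Omega=[\mathbf 1\ \ 0]$, then the bracket is compatible [6, Thm. 1.4].
* **(F4)** A toric action that rescales the variables of one seed is global if and only if it fixes every $y_k$ [6, Lemma 2.3].

We write $Z[I,J]$ for the submatrix of $Z$ with rows $I$ and columns $J$. The symbol $\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise.

## 2. A criterion

Let $R$ be the coordinate ring of an irreducible normal affine Poisson variety, and consider a seed whose variables $f_j$ are algebraically independent non-units of $R$. Two functions are *coprime* if they do not vanish on a common prime divisor. An *Euler field* is a $\mathbb C$-linear combination of the derivations $f_j\,\partial/\partial f_j$.

**Proposition 2.** *Assume the following.*

* (a) *$R\subset\mathbb C[f_j^{\pm1}:\text{all }j]$.*
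* (b) *The seed is log-canonical, and $\{\log y_k,\log f_j\}=\delta_{kj}$.*
* (c) *Every Euler field that annihilates all $y_k$ preserves $R$.*
* (d) *For each mutable $k$, we have $f_k'\in R$, the function $f_k$ is coprime to $M_kN_k$, and some $b_{kj}$ equals $\pm1$. The frozen variables are pairwise coprime.*

*Then $R$ is the upper cluster algebra of the seed.*

*Proof.* For every index $k$ put $K_k=\mathbb C[f_j^{\pm1}:j\ne k]$ and $R_k=R[f_j^{-1}:j\neq k]$.

*Step 1: divisors.* Let $k$ be mutable and let $D$ be a prime divisor on which $f_k$ vanishes. Its local ring $\mathcal O_D$ is closed under the bracket. Let $g$ be a uniformizer. By (d), $y_k$ is a unit of $\mathcal O_D$ and $1+y_k$ vanishes on $D$. The Leibniz rule gives $\operatorname{ord}\{u,v\}\ge\operatorname{ord}u+\operatorname{ord}v-1$. Since $\{1+y_k,f_k\}=y_kf_k$, we get
$$\operatorname{ord}_D(1+y_k)=1.\tag{1}$$

Suppose that another $f_l$ vanishes on $D$. Then $\mu=f_k^{\operatorname{ord}f_l}/f_l^{\operatorname{ord}f_k}$ is a unit, and $\{\mu,f_k\}/f_k\in\mathcal O_D$ by (b). As $f_k$ is a unit times a positive power of $g$, it follows that $\{\mu,g\}\in g\mathcal O_D$. Hence $\{\mu,1+y_k\}$ vanishes on $D$. But this bracket equals the unit $-(\operatorname{ord}f_l)\,\mu y_k$, a contradiction.

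So at most one $f_j$ vanishes on any prime divisor. By normality, $R=\bigcap_kR_k$.

*Step 2: derivations.* If $E$ is an Euler field, then by (b)
$$E+\sum_{l\text{ mutable}}E(\log y_l)\,\{\log f_l,\cdot\}$$
is an Euler field annihilating all $y_k$. By (c) it preserves $R$, and hence every $R_k$. Also $\{\log f_l,\cdot\}$ preserves $R_k$ for $l\ne k$. Therefore $E$ preserves $R_k$ if $k$ is frozen, or if $k$ is mutable and $E(y_k)=0$. Euler fields act diagonally on Laurent monomials. So by (a), $R_k$ is spanned by joint eigenvectors of these fields $E$.

*Step 3: the rings $R_k$.* Choose a prime divisor $D$ on which $f_k$ vanishes. By Step 1, $R_k\subset\mathcal O_D$. If $k$ is frozen, the joint eigenvectors are multiples of monomials, so $R_k=K_k[f_k]$.

If $k$ is mutable, the $k$th row of $\widetilde B$ is a primitive vector. So each joint eigenvector has the form
$$\mu\,f_k^s\,(1+y_k)^e\,p(y_k),$$
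where $\mu$ is a Laurent monomial in $K_k$, $e\ge0$, and $p$ is a polynomial with $p(-1)\neq0$. If this element lies in $\mathcal O_D$ and $s<0$, then $e\ge -s$ by (1). Since $(1+y_k)/f_k=f_k'/N_k$, we obtain $R_k=K_k[f_k,f_k']$.

*Step 4: conclusion.* For mutable $k$ and $c_s\in K_k$,
$$\sum_s c_sf_k^s=\sum_s c_s(M_k+N_k)^s(f_k')^{-s}.$$
Hence $K_k[f_k^{\pm1}]\cap K_k[(f_k')^{\pm1}]=K_k[f_k,f_k']$. Moreover, negative powers of a frozen variable occur on one side exactly when they occur on the other, because no variable divides the polynomial $M_k+N_k$. So $\bigcap_kR_k$ is the intersection of the Laurent rings of the seed and its neighbours. By (b), $\widetilde B$ has full rank, and (F2) finishes the proof. ∎

## 3. The seed

Assume $n\ge3$. The case $n=2$ is treated in §6.

**Labels.** Give the entry $x_{ij}$ of an $n\times n$ matrix $X$ the label $m=(i-1)n+j$, and write $x_m=x_{ij}$ and $m=(i,j)$. We regard labels as the nonzero residues modulo $n^2+1$. Inequalities between labels refer to representatives in $[1,n^2]$.

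Reading $X$ column by column, starting with the last column, gives a second numbering
$$m^*=(n-j)n+i\equiv-nm\pmod{n^2+1}.$$
Thus $(m-n)^*=m^*-1$ whenever $m$ and $m-n$ are both nonzero.

**The staircase.** Let $X^\uparrow$ and $X^\downarrow$ consist of the first and the last $n-1$ rows of $X$. Define the $(n-1)\times(n+1)$ matrices
$$\mathcal Y=[\,0\ \ X^\uparrow\,],\qquad\mathcal X=[\,X^\downarrow\ \ 0\,].$$
Let $U=U(X)$ be the $\mathbb Z\times\mathbb Z$ matrix with blocks $U_{s,s}=\mathcal Y$ and $U_{s,s+1}=\mathcal X$, and all other blocks zero. Row block $s$ consists of the rows $s(n-1)+[1,n-1]$, and column block $s$ of the columns $s(n+1)+[0,n]$.

A *translate* means a shift by a multiple of the period $(n-1,n+1)$. Row block $0$ is the matrix $[X^\uparrow\ X^\downarrow]$, placed in columns $1,\dots,2n$. Every position $(a,c)$ in the support of $U$ carries the label $(a-1)n+c$, because $(n-1)n+(n+1)=n^2+1$.

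The *ends* are the positions $(n-1,n)$ and $(n-1,n+1)$ and their translates. Each diagonal $c-a=\text{const}$ contains exactly one end $(b,d)$, and the following hold.

* **(E1)** $U$ vanishes on the intersection of the rows $>b$ with the columns $\le d$.
* **(E2)** As $c-a$ increases, $b$ increases weakly and $d$ increases strictly.

The *good positions* are $(a,a+\delta)$ with $1\le a\le n-1$ and $1\le\delta\le n+1$, and their translates. We call $\delta$ the *offset*. These are the positions of the $x_{ij}$ with $i<j$ in $\mathcal Y$ and with $i\ge j$ in $\mathcal X$. So each label $m\ne1$ has exactly one good position up to translation.

Going down a diagonal, the offset is constant within a row block and drops by $2$ on entering the next one. The positions remain good up to and including the end. For $n=3$, two row blocks look as follows, with good positions in bold:
$$\begin{matrix}x_1&\mathbf{x_2}&\mathbf{x_3}&\mathbf{x_4}&\mathbf{x_5}&x_6\\ x_4&x_5&\mathbf{x_6}&\mathbf{x_7}&\mathbf{x_8}&\mathbf{x_9}\\ &&&&x_1&\mathbf{x_2}&\mathbf{x_3}&\mathbf{x_4}&\mathbf{x_5}&x_6\\ &&&&x_4&x_5&\mathbf{x_6}&\mathbf{x_7}&\mathbf{x_8}&\mathbf{x_9}\end{matrix}$$

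The labels split into three *chains*, each an arithmetic progression with step $n+1$:

* the *main chain* of labels $(i,i)$, consisting of $1$ and the labels of offset $n+1$;
* the labels of odd offset $\le n$;
* the labels of even offset $\le n$.

The first labels of the chains form the set $\{1,n,n+1\}$. The last labels are $-1$, $-n-1$ and $-n$. For $n=3$ the chains are $(1,5,9)$, $(4,8,2,6)$ and $(3,7)$.

**The variables.** For $m=(i,i)$ let $L_m=X[[i,n],[i,n]]$. For any other $m$, let $L_m=U[[a,b],[c,d]]$, where $(a,c)$ is a good position of $m$ and $(b,d)$ is the end of its diagonal. Put $f_m=\det L_m$, and let $f_m^+$ be the determinant of $L_m$ without its first row and column. Thus $f_m^+=1$ if $m$ is last in its chain, and $f_m^+=f_{m+n+1}$ otherwise. Put
$$t_m=f_m/f_m^+ .$$

Freeze the labels $1,n,n+1$. Then $k$ is mutable exactly when $k$, $k-1$, $k-n$ and $k-n-1$ are all nonzero. For such $k$ we have $f^+_{k-n-1}=f_k$. Define $\widetilde B$ by
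$$M_k=f_k^+f_{k-1}f_{k-n},\qquad N_k=f_{k-n-1}f_{k-1}^+f_{k-n}^+,\qquad\text{so that}\qquad y_k=\frac{t_{k-1}\,t_{k-n}}{t_k\,t_{k-n-1}}.\tag{2}$$

The six residues $\pm1,\pm n,\pm(n+1)$ are distinct. On mutable labels, (2) describes the quiver with arrows from $k$ to $k-1$, $k-n$ and $k+n+1$. So the principal part of $\widetilde B$ is skew-symmetric. This quiver is connected: it contains the paths $2,\dots,n-1$ and $n+2,\dots,n^2$, and the arrow $n+2\to2$.

On $SL_n$ we drop $f_1=\det X$. The result is the seed of [8]: the three chains give the functions called $\theta$, $\varphi$ and $\psi$ there.

## 4. Three lemmas on determinants

In this section $X$ is a matrix of indeterminates. For a function $\lambda$ on labels and a mutable $k$, put
$$\square\lambda(k)=\lambda(k)-\lambda(k-1)-\lambda(k-n)+\lambda(k-n-1).$$

**Lemma 3.** *Each $f_m$ is nonzero and squarefree, and variables from different chains are coprime. If $\lambda(i,j)$ is $1$, $i$ or $j$, then $\square\lambda=0$ and every $f_m$ is homogeneous for the grading $\deg x_m=\lambda(m)$. In these gradings $\deg t_m=\lambda(m)$ and $\deg y_k=0$.*

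*Proof.* Give $x_m$ an arbitrary real weight $\lambda(m)$. Suppose that a nonzero term of $\det L_m$ has an inversion. The rectangle spanned by the two inverted positions lies in the support of $L_m$, by the staircase shape. Undoing the inversion gives another nonzero term. It adds to the weight the sum of $\square\lambda(k)$ over the lower right labels $k$ of the contiguous $2\times2$ blocks of the rectangle. Repeating this leads to the diagonal term.

Take $\lambda(m)=\sum_{k\le m}k^*$. Then $\square\lambda(k)=k^*-(k-n)^*=1$. So the unique heaviest term of $f_m$ is $x_mx_{m+n+1}\cdots$, the product along the chain from $m$ onwards. These monomials are squarefree, and different chains use disjoint variables. Since heaviest parts multiply, the first assertion follows.

If $\lambda$ is $1$, $i$ or $j$, then $\lambda(k)-\lambda(k-1)$ depends only on whether $k$ lies in the first column of $X$. For mutable $k$, this holds for $k$ if and only if it holds for $k-n$. So $\square\lambda=0$, and all terms of $f_m$ have the weight of the diagonal term. ∎

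**Lemma 4.** *For mutable $k$, the polynomial $f_k$ divides $M_k+N_k$ and is coprime to $M_kN_k$.*

*Proof.* Write
$$L_{k-n-1}=\begin{pmatrix}*&\rho\\ \kappa&L_k\end{pmatrix}.$$
At a point where $f_k=0$, the adjugate of $L_k$ has rank at most one. Write it as $vw$, with a column $v$ and a row $w$ satisfying $L_kv=0$ and $wL_k=0$. Then
$$f_k^+=v_1w_1,\qquad f_{k-n-1}=-(\rho v)(w\kappa).\tag{3}$$
We claim that, after truncating $v$ and $w$ or padding them with zeros at the end,
$$L_{k-n}\,v=(\rho v)\,e_1,\qquad w\,L_{k-1}=(w\kappa)\,e_1^{T}.\tag{4}$$
The scalars on the right are those of (3).

For the first equation, compare $L_{k-n}$ with $\binom{\rho}{L_k}$.

* If $k$ is in the main chain, $L_{k-n}$ is $\binom{\rho}{L_k}$ without its last row.
* Otherwise the position above the corner of $L_k$ is good. Indeed, its offset is $\delta+1$, or $\delta+3$ when it lies in the previous row block, and in the latter case $\delta\le n-2$ because $k$ is mutable. If $k-n$ is in the main chain, the first rows of $\binom{\rho}{L_k}$ are $(L_{k-n}\ \ 0)$, and we truncate $v$. If not, the first columns of $L_{k-n}$ are $\binom{\rho}{L_k}$ followed by zero rows, by (E1) and (E2), and we pad $v$.

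For the second equation, compare $L_{k-1}$ with $(\kappa\ \ L_k)$.

* If $k$ or $k-1$ is in the main chain, the first rows of $L_{k-1}$ are $(\kappa\ \ L_k\ \ 0)$, where the zero block may be empty. We pad $w$.
* Otherwise the position to the left of the corner of $L_k$ is good. By (E1) and (E2), the first columns of $(\kappa\ \ L_k)$ are $L_{k-1}$ followed by zero rows. We truncate $w$.

This proves (4). Cramer's rule now gives $v_1f_{k-n}=(\rho v)f_{k-n}^+$ and $w_1f_{k-1}=(w\kappa)f_{k-1}^+$. Multiplying these and using (3), we get $M_k=-N_k$ wherever $f_k=0$. Since $f_k$ is squarefree, it divides $M_k+N_k$.

The offsets show that $k-1$ and $k-n$ are not in the chain of $k$. By Lemma 3, $f_k$ is therefore coprime to $f_{k-1}$, $f_{k-1}^+$, $f_{k-n}$ and $f_{k-n}^+$. So a prime factor of $f_k$ divides $f_{k-n-1}$ if and only if it divides $f_k^+$. All labels of a chain except the first are mutable. Hence a common prime factor of two consecutive variables would propagate down the chain and finally divide $1$. Thus $f_k$ is also coprime to $f_{k-n-1}$ and $f_k^+$. ∎

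**Lemma 5.** *Every $x_m$ is a Laurent polynomial in $f_1,\dots,f_{n^2}$.*

*Proof.* Let $W=(w_m)$ be another matrix of indeterminates. For $m$ outside the main chain, the row blocks of $U$ cut the diagonal of $L_m$ into pieces. This makes $L_m$ a block matrix with square diagonal blocks. Let $F_m$ be the determinant of the first diagonal block of $L_m(W)$. On the main chain put $F_m=f_m(W)$. In all cases
$$F_m=w_mF_m^++(\text{a polynomial in the }w_q\text{ with }q>m),$$
where $F_m^+$ is $1$ or $F_{m+n+1}$. By descending induction, all $w_m$ lie in $\Lambda=\mathbb C[F_1^{\pm1},\dots,F_{n^2}^{\pm1}]$. In particular, the $F_m$ are algebraically independent.

For $1\le j\le n-1$, the columns $j+1,\dots,j+n-1$ of $[W^\uparrow\ W^\downarrow]$ have determinant $F_{j+1}$. So column $j$ is a $\Lambda$-linear combination of them. Hence there is a lower unitriangular $n\times n$ matrix $V$ over $\Lambda$ such that, for $j\le n-1$,
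$$\text{column }j\text{ of }W^\uparrow V\text{ lies in the span of the first }j-1\text{ columns of }W^\downarrow.\tag{5}$$

There is a lower unitriangular matrix $T$ over $\Lambda$ that is the upper left $n\times n$ corner of $\widetilde T=\operatorname{diag}(1,TV)$: this condition determines each row of $T$ from the previous one. Put $\widetilde X=WT^{-1}$, a matrix over $\Lambda$. Then
$$\mathcal Y(\widetilde X)\,\widetilde T=[\,0\ \ W^\uparrow V\,],\qquad\mathcal X(\widetilde X)\,\widetilde T=[\,W^\downarrow\ \ 0\,].$$

We compute $f_m(\widetilde X)$. On the main chain it equals $F_m$, since $T$ is lower unitriangular. For any other $m$, multiply each column block of $U(\widetilde X)$ by $\widetilde T$. This adds later columns of a block to earlier ones and leaves the first column unchanged. Since $L_m$ ends in the first or the last column of a block, its determinant does not change. Each row block has now become $[W^\uparrow V\ \ W^\downarrow]$.

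Consider a row block of $L_m$ other than the top one, and let $\delta$ be the offset of the diagonal there. Its diagonal block consists of the last $n-\delta$ columns of $W^\uparrow V$ and the first $\delta-1$ columns of $W^\downarrow$. To the left of it, only the first $\delta$ columns of $W^\uparrow V$ can be nonzero. By (5), we can clear them using those $\delta-1$ columns of $W^\downarrow$. Do this from the bottom row block upwards. The columns used vanish in all higher row blocks and have already been cleared in all lower ones, so nothing else changes.

Now $L_m$ is block upper triangular. The unitriangular factor $V$ does not affect the determinants of its diagonal blocks. So if $m$ has offset $\delta$, then
$$f_m(\widetilde X)=F_m\,F_{\delta-1}F_{\delta-3}\cdots,$$
where the indices $\delta-1,\delta-3,\dots$ run down to $2$ or $3$. Thus $F_m=f_m(\widetilde X)$ if $\delta\le2$, and $F_m=f_m(\widetilde X)/f_{\delta-1}(\widetilde X)$ otherwise.

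Therefore the $f_m(\widetilde X)^{\pm1}$ generate $\Lambda$. It follows that the $n^2$ entries of $\widetilde X$ are algebraically independent and are Laurent polynomials in the $f_m(\widetilde X)$. ∎

## 5. The bracket

Let $\langle\xi,\xi'\rangle=\operatorname{tr}\xi\xi'$. Split this pairing as $\langle\ ,\ \rangle_{\rm diag}+\langle\ ,\ \rangle_{\rm off}$, the contributions of the diagonal and off-diagonal entries. Let $\xi_+$ and $\xi_-$ be the strictly upper and lower parts of $\xi$. Put $\gamma(E_{ij})=E_{i-1,j-1}$, with adjoint $\gamma^*(E_{ij})=E_{i+1,j+1}$, where matrix units with an index out of range are zero. For square matrices of any size put
$$r_0(\xi,\xi')=\sum_{j\ge l}\xi_{jj}\,\xi'_{ll}.$$

The Cremmer–Gervais $r$-matrix, viewed as a bilinear form, is the restriction to $\mathfrak{sl}_n$ of
$$\begin{aligned}r(\xi,\xi')&=r_0(\xi,\xi')+\Big\langle\frac1{1-\gamma}\xi_+,\ \xi'\Big\rangle-\Big\langle\xi,\ \frac\gamma{1-\gamma}\xi'_+\Big\rangle\\ &=r_0(\xi,\xi')+\Big\langle\xi,\ \frac1{1-\gamma^*}\xi'_-\Big\rangle-\Big\langle\frac{\gamma^*}{1-\gamma^*}\xi_-,\ \xi'\Big\rangle.\end{aligned}\tag{6}$$
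Indeed, the off-diagonal part is the Belavin–Drinfeld sum $\sum e_{-\alpha}\otimes e_\alpha+\sum_{\alpha\prec\beta}e_{-\alpha}\wedge e_\beta$. On traceless diagonal matrices, $r_0$ satisfies the two equations that determine the Cartan part:
$$r_0(\xi,\xi')+r_0(\xi',\xi)=\langle\xi,\xi'\rangle,\qquad r_0(h_{i-1},\xi)+r_0(\xi,h_i)=0,$$
where $h_i=E_{ii}-E_{i+1,i+1}$ and $2\le i\le n-1$.

Define $\nabla F$ by $dF=\operatorname{tr}(\nabla F\,dX)$, and put
$$\Pi(F,F')=r(\nabla F\,X,\ \nabla F'X)-r(X\nabla F,\ X\nabla F').$$
The bracket $\{F,F'\}$ on $SL_n$ is given by the same formula, with all four arguments replaced by their traceless parts.

**Proposition 6.** *Put $\varepsilon(i,j)=i-j$. On $SL_n$, for all labels $m$ and $q$,*
$$\{\log t_m,\log t_q\}=\chi(m<q)-\chi(m^*>q^*)+\frac{\varepsilon(m)-\varepsilon(q)}n.\tag{7}$$

*Proof.* Let $(a,c)$ be a good position and $(b,d)$ the end of its diagonal. Put $I=[a,b]$, $J=[c,d]$ and $F=\log\det U[I,J]$. If $(a,c)$ has label $m$, this determinant is $f_m$, except on the main chain, where it is $f_mf_n$ by block triangularity. In either case,
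$$t_m=\frac{\det U[I,J]}{\det U[I\setminus a,\,J\setminus c]}.\tag{8}$$

Let $G$ be the $\mathbb Z\times\mathbb Z$ matrix with $G[J,I]=U[I,J]^{-1}$ and zeros elsewhere. Put $P=UG$ and $Q=GU$; both have finite support. The matrix $P$ is supported in the columns $I$, has $P[I,I]=\mathbf 1$, and vanishes below row $b$ by (E1). The matrix $Q$ is supported in the rows $J$ and has $Q[J,J]=\mathbf 1$. Consequently:

* $P$ is upper triangular, and its diagonal is the indicator of $I$;
* the diagonal of $Q$ is the indicator of $J$, and $Q_+$ is supported in $J\times(d,\infty)$.

Primes denote the same objects for a second good position.

*Step 1: the trace identity.* We claim that
$$\langle Q_+,Q'\rangle=\chi(d<d')\,\big(|I\cap I'|-|J\cap J'|\big).\tag{9}$$
If $d\ge d'$, the left side vanishes, since $Q_+$ lives in the columns $>d$ and $Q'$ in the rows $\le d'$. If $d<d'$, then $\langle Q,Q'_+\rangle=0$ for the same reason, and so
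$$\langle Q_+,Q'\rangle+|J\cap J'|=\operatorname{tr}(GUG'U)=\operatorname{tr}(PP')=|I\cap I'|.$$

*Step 2: expressing $\Pi$ through $P$ and $Q$.* For a finitely supported block matrix $Z$, put $Z_\nu=\sum_sZ_{s,s+\nu}$. Then
$$Q_\nu=G_\nu\mathcal Y+G_{\nu-1}\mathcal X,\qquad P_\nu=\mathcal YG_\nu+\mathcal XG_{\nu-1}.$$
Write $Q_0=\alpha+\beta$ and $P_0=\hat\alpha+\hat\beta$, where
$$\alpha=G_{-1}\mathcal X,\qquad\beta=G_0\mathcal Y,\qquad\hat\alpha=\mathcal XG_{-1},\qquad\hat\beta=\mathcal YG_0.$$
We have $dF=\operatorname{tr}(G_{-1}\,d\mathcal X)+\operatorname{tr}(G_0\,d\mathcal Y)$. Let $\nabla F=A+B$ be the corresponding decomposition. The definitions of $\mathcal X$ and $\mathcal Y$ give
$$\alpha=\begin{pmatrix}AX&0\\ *&0\end{pmatrix},\quad\beta=\begin{pmatrix}0&*\\0&BX\end{pmatrix},\quad XA=\begin{pmatrix}0&*\\0&\hat\alpha\end{pmatrix},\quad XB=\begin{pmatrix}\hat\beta&0\\ *&0\end{pmatrix},$$
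each with one bordering row and column.

The matrix $P_0$ is upper triangular. The matrix $(Q_0)_+$ is supported in its first row, because $d$ is the first or the last column of a block. Hence
$$(BX)_+=-\gamma(AX)_+,\qquad(XA)_-=-\gamma^*(XB)_-.$$
So $\eta=\nabla F\,X$ and $\xi=X\nabla F$ satisfy $\eta_+=(1-\gamma)(AX)_+$ and $\xi_-=(1-\gamma^*)(XB)_-$. The denominators in (6) therefore cancel. Its first line gives
$$\begin{aligned}(r-r_0)(\eta,\eta')&=\langle(AX)_+,\eta'\rangle+\langle\eta,(B'X)_+\rangle\\&=\langle AX,B'X\rangle_{\rm off}+\langle\alpha_+,\alpha'\rangle+\langle\beta,\beta'_+\rangle\\&=\langle AX,B'X\rangle_{\rm off}-\langle\beta,\alpha'\rangle_{\rm off}+\langle(Q_0)_+,Q_0'\rangle.\end{aligned}$$
The last equality uses $\langle(Q_0)_+,\beta'\rangle=\langle\beta,(Q_0')_+\rangle=0$, which holds because $\beta$ and $\beta'$ have zero first column. The second line of (6) gives
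$$\begin{aligned}(r-r_0)(\xi,\xi')&=\langle\xi,(XB')_-\rangle+\langle(XA)_-,\xi'\rangle\\&=\langle XA,XB'\rangle_{\rm off}+\langle\hat\alpha_-,\hat\alpha'\rangle+\langle\hat\beta,\hat\beta'_-\rangle\\&=\langle XA,XB'\rangle_{\rm off}-\langle\hat\beta,\hat\alpha'\rangle_{\rm off}.\end{aligned}$$

For the diagonal parts, use the following identity for finitely supported sequences:
$$\sum_{j\ge l}(u_j+v_{j+1})(u'_l+v'_{l+1})=\sum_ju_jv'_{j+1}-\sum_jv_ju'_j+\sum_{j\ge l}(u_j+v_j)(u'_l+v'_l).$$
Applied to the diagonals of $\alpha,\beta$ and of $\hat\alpha,\hat\beta$, it gives
$$\begin{aligned}r_0(\eta,\eta')&=\langle AX,B'X\rangle_{\rm diag}-\langle\beta,\alpha'\rangle_{\rm diag}+r_0(Q_0,Q_0'),\\ r_0(\xi,\xi')&=\langle XA,XB'\rangle_{\rm diag}-\langle\hat\beta,\hat\alpha'\rangle_{\rm diag}+r_0(P_0,P_0').\end{aligned}$$

Put $\tau_\nu=\langle G_\nu\mathcal Y,G'_{-\nu-1}\mathcal X\rangle-\langle\mathcal YG_\nu,\mathcal XG'_{-\nu-1}\rangle$, so that $\tau_0=\langle\beta,\alpha'\rangle-\langle\hat\beta,\hat\alpha'\rangle$. Since $\langle AX,B'X\rangle=\langle XA,XB'\rangle$, the four formulas combine to
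$$\Pi(F,F')=\langle(Q_0)_+,Q_0'\rangle-\tau_0+r_0(Q_0,Q_0')-r_0(P_0,P_0').$$
Cyclicity of the trace gives $\langle Q_\nu,Q'_{-\nu}\rangle-\langle P_\nu,P'_{-\nu}\rangle=\tau_\nu-\tau_{\nu-1}$. Also $P'_{-\nu}=0$ for $\nu\ge1$. Summing over $\nu\ge1$ yields $-\tau_0=\sum_{\nu\ge1}\langle Q_\nu,Q'_{-\nu}\rangle$. Therefore
$$\Pi(F,F')=\sum_{\text{translates}}\langle Q_+,Q'\rangle+r_0(Q_0,Q_0')-r_0(P_0,P_0'),\tag{10}$$
where the sum is over all translates of the second good position.

*Step 3: evaluation.* By (9), for fixed ends the right side of (10) is bilinear in the indicators of $(I,J)$ and of $(I',J')$. It vanishes for empty sets. So (8) gives, for $m,q\ne1$,
$$\Pi(\log t_m,\log t_q)=\sum_{(a',c')}\chi(c-a<c'-a')\big(\chi(a=a')-\chi(c=c')\big)+\chi(\bar c\ge\bar c')-\chi(\bar a\ge\bar a').$$
Here $(a,c)$ is a good position of $m$, the sum is over all good positions of $q$, and a bar denotes the place of a row or column within its block. We used (E2) to rewrite the condition $d<d'$.

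Reading the good positions of a row block row by row, from left to right, lists the labels in increasing order. So the row terms add up to
$$\chi(\bar a=\bar a',\ m<q)-\chi(\bar a\ge\bar a')=-\chi(m\ge q).$$
The good positions in the $j$th column of a column block carry, from top to bottom, the $x_{ij}$ with $i\ge\max(j,2)$ and then the $x_{i,j-1}$ with $i<j-1$. Reading these columns from last to first therefore lists the labels in increasing order of $m^*$. So the column terms add up to
$$\chi(\bar c\ge\bar c')-\chi(\bar c=\bar c',\ m^*>q^*)=\chi(m^*\le q^*).$$
Hence $\Pi(\log t_m,\log t_q)=\chi(m<q)-\chi(m^*>q^*)$.

It remains to pass to traceless parts. For $F=\log t_m$ with $m=(i,j)$, Lemma 3 gives
$$\operatorname{tr}\xi=\operatorname{tr}\eta=1,\qquad\sum_l l\,\xi_{ll}=i,\qquad\sum_l l\,\eta_{ll}=j.$$
Also $r(\zeta,\mathbf 1)=\sum_l l\,\zeta_{ll}$ and $r(\mathbf 1,\zeta)=\sum_l(n+1-l)\zeta_{ll}$. So subtracting $\mathbf 1/n$ from all four arguments adds $(\varepsilon(m)-\varepsilon(q))/n$. This proves (7) for $m,q\neq1$.

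Both sides of (7) are skew-symmetric, and both sum to zero as $m$ runs over the main chain. For the left side this holds because $\prod_it_{(i,i)}=\det X=1$. For the right side, with $q=(i,j)$, the three terms sum to $i-1+\chi(i<j)$, to $-(j-1+\chi(i<j))$, and to $j-i$. So (7) also holds when $m$ or $q$ equals $1$. ∎

**Corollary 7.** *The seed is log-canonical on $SL_n$, and $\{\log y_k,\log f_j\}=\delta_{kj}$.*

*Proof.* Each $f_j$ is a product of $t$'s, so the first claim follows from (7). Apply $\square$ in the variable $m$ to the three terms of (7), at a mutable label $k$. We have $\square\varepsilon=0$ by Lemma 3, and
$$\begin{aligned}\square\,\chi(m<q)&=\chi(q=k-n)-\chi(q=k),\\ \square\,\chi(m^*>q^*)&=\chi(q=k-n)-\chi(q=k-n-1),\end{aligned}$$
where the second line uses $(m-n)^*=m^*-1$. By (2),
$$\{\log y_k,\log t_q\}=\chi(q=k)-\chi(q=k-n-1).$$
This is the exponent of $f_k$ in $t_q=f_q/f_q^+$, which proves the second claim. ∎

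## 6. Proof of Theorem 1

Let $R=\mathcal O(SL_n)$, and first let $n\geq3$. Take the seed $f_2,\dots,f_{n^2}$ of §3, with $f_1=1$.

The $f_m$ are nonzero and homogeneous, so they do not vanish identically on $SL_n$. By Lemma 5, every element of $R$ is a Laurent polynomial in them. There are $n^2-1=\dim SL_n$ of them, so they are algebraically independent. They are non-units, because the units of $R$ are constants.

Coprime homogeneous polynomials remain coprime on $SL_n$. Indeed, scaling a common prime divisor in $SL_n$ would sweep out a hypersurface of matrices on which both vanish. So Lemmas 3 and 4 give condition (d) of Proposition 2, with $b_{k,k-n}=1$. Condition (a) was just checked, and (b) is Corollary 7.

For $n=2$, take $x_{22}$ mutable and $x_{12},x_{21}$ frozen, with $y=x_{12}x_{21}$ and $x_{22}'=x_{11}$. Formula (6) gives
$$\{\log x_{12},\log x_{22}\}=\{\log x_{21},\log x_{22}\}=\tfrac12,\qquad\{x_{12},x_{21}\}=0.$$
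So (a), (b) and (d) hold here too. The rest of the proof applies to all $n\ge2$.

**Parts 1 and 4.** There are two frozen variables. By (b), $\widetilde B\Omega=[\mathbf 1\ \ 0]$. So $\widetilde B$ has full rank, and the bracket is compatible by (F3).

**Part 3.** The torus $\mathcal H\times\mathcal H$ rescales each $f_m$ and fixes each $y_k$. This is Lemma 3 for $n\ge 3$ and is clear for $n=2$. By (F4), the action is a global toric action. Its generating vector fields $hX$ and $Xh$ are linearly independent, so their two weight vectors span the two-dimensional space $\ker\widetilde B$. It is therefore the global toric action of maximal rank $2$.

**Part 2.** By the previous paragraph, the Euler fields annihilating all $y_k$ are the linear combinations of $hX$ and $Xh$. These preserve $R$, so (c) holds. By Proposition 2, the upper cluster algebra is $R$. By (F1), all cluster variables are regular.

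**Part 5.** Let $\pi$ be the Cremmer–Gervais bivector. Let $\pi'$ be a compatible Poisson–Lie bivector, with bracket $\{\ ,\ \}'$ and matrix $\Omega'$ in our seed.

For mutable $k$ and $j\ne k$, the function $f_k'=(M_k+N_k)/f_k$ is an eigenvector of $\{\log f_j,\cdot\}'$. So $M_k$ and $N_k$ have the same eigenvalue. Thus $\{\log y_k,\log f_j\}'=c_k\delta_{kj}$ for some constants $c_k$.

Since $\{\log y_k,\log y_l\}'=c_kb_{lk}$ is skew-symmetric, $c_k=c_l$ whenever $b_{kl}\ne0$. The mutable part of the quiver is connected, so all $c_k$ equal one constant $c$. The skew-symmetric matrix $\Omega'-c\,\Omega$ is then annihilated by $\widetilde B$, so it lies in $\bigwedge^2\ker\widetilde B$. By part 3,
$$(\pi'-c\pi)(X)=c'\;Xh\wedge hX$$
for some constant $c'$.

The Poisson–Lie condition $\pi(XY)=X\cdot\pi(Y)+\pi(X)\cdot Y$ is linear in $\pi$, so it holds for $\pi'-c\pi$. Translate it by $X^{-1}$ on the left and by $Y^{-1}$ on the right. It becomes
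$$c'\,(YhY^{-1}-h)\wedge(X^{-1}hX-h)=0\qquad\text{for all }X,Y\in SL_n.$$
As $h$ has distinct eigenvalues, we can choose $YhY^{-1}=h+E_{12}$ and $X^{-1}hX=h+E_{21}$. Hence $c'=0$ and $\pi'=c\pi$. ∎
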